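\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\sS{{\mathfrak S}}
\def\dC{{\mathbb C}}
\def\dR{{\mathbb R}}
\def\cP{{\mathcal P}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cZ{{\mathcal Z}}
\def\cT{{\mathcal T}}
\def\bN{{\mathbf N}}
\def\bs{{\mathbf s}}
\def\wt#1{\widetilde{#1}}
\def\wh#1{\widehat{#1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Indefinite truncated moment problems]
{Indefinite truncated moment problems without the Schur algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Derkach, Hassi, and de Snoo on degenerate truncated moment
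problems for generalized Nevanlinna functions is proved by linear algebra
and one passage to the limit. Even and odd problems are handled together.
The moments and a solution define a Hermitian form on a space of rational
functions, and the solvability criteria are read off from the null vectors
of the Hankel matrix. The same form yields the criterion for an arbitrary
number of negative squares and, by a single orthogonal projection, the
linear fractional description of the solutions.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the results of V.~Derkach, S.~Hassi, and
H.~de~Snoo \cite{DHS} on truncated moment problems with a singular Hankel
matrix. The classical case indicates what to expect. Let
$(\bs,\ell)=\{s_j\}_{j=0}^{\ell}$ be a real sequence, let $n=[\ell/2]$, and
let $S_n=(s_{i+j})_{i,j=0}^n$. If a positive measure $\mu$ has these
moments, then $\varphi(\lambda)=\int(t-\lambda)^{-1}d\mu(t)$ satisfies
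\begin{equation}\label{exp}
 \rho_\varphi(\lambda):=\lambda^{\ell+1}\Bigl(\varphi(\lambda)
 +\sum_{j=0}^{\ell}\frac{s_j}{\lambda^{j+1}}\Bigr)=o(1).
\end{equation}
Throughout, $o$ and $O$ refer to $\lambda\to\infty$ nontangentially in
$\dC_+$. For $\ell=2n$ and $S_n>0$ the Nevanlinna functions with
\eqref{exp} are given by a linear fractional formula; see \cite{Akh}. For
singular $S_n\ge0$ there is at most one such function, and R.~Curto and
L.~Fialkow \cite{CF} characterized its existence by a rank condition, by an
extension property, and by a recursion for the moments.

For a function $\varphi$ meromorphic on $\dC_+$ denote by
$\kappa(\varphi)\le\infty$ the number of negative squares of the kernel
\[
 \mathsf N_\varphi(\lambda,\omega)
 =\frac{\varphi(\lambda)-\overline{\varphi(\omega)}}{\lambda-\bar\omega}.
\]
The class $\bN_\kappa$ of \emph{generalized Nevanlinna functions} is
defined by $\kappa(\varphi)=\kappa<\infty$; see \cite{KL77}. Its subclass
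$\bN_{\kappa,1}$ consists of the functions with $\varphi=o(\lambda)$ and
$\int^\infty|\IM\varphi(iy)|\,y^{-1}dy<\infty$. Any meromorphic function
with \eqref{exp} will be called an \emph{interpolant} of $(\bs,\ell)$, and
$\rho_\varphi$ its \emph{remainder}. Two problems are considered in
\cite{DHS}.

\smallskip\noindent
\textbf{Interpolation problem $IP_\kappa(\bs,\ell)$}: find the interpolants
in $\bN_\kappa$.

\smallskip\noindent
\textbf{Moment problem $MP_\kappa(\bs,\ell)$}: find the interpolants in the
subclass $\bN_{\kappa,-\ell}$ of \cite{DHS07}. For an interpolant
$\varphi\in\bN_\kappa$ the definition of this subclass imposes nothing if
$\ell$ is even. If $\ell$ is odd, it requires that
$\rho_\varphi\in\bN_{\kappa',1}$ for some $\kappa'\le\kappa$.

\smallskip
Write $\nu_\pm(S)$ and $\nu_0(S)$ for the numbers of positive, negative,
and zero eigenvalues of $S$, and abbreviate $\nu_-=\nu_-(S_n)$,
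$\nu_0=\nu_0(S_n)$. The \emph{normal indices} $n_1<\dots<n_N$ of $S_n$ are
the integers $1\le j\le n+1$ with $\det S_{j-1}\ne0$. Put $r=n_N$, or $r=0$
if there are none. If $S_n$ is singular, the \emph{Hankel rank} is the
least $d$ such that column $d$ of $S_n$ (counted from $0$) lies in the span
of the preceding columns. It equals $r$ by Lemma~\ref{hankel}. The sequence
is \emph{recursively generated} if for some
$\alpha_0,\dots,\alpha_{r-1}$
\[
 s_j=\alpha_0s_{j-r}+\dots+\alpha_{r-1}s_{j-1}\qquad(r\le j\le\ell).
\]

It is convenient to continue $\bs$ beyond $s_\ell$ by real numbers, of which
only finitely many are nonzero; the choice is arbitrary. Define the linear
functional $\sS$ on $\dC[t]$ by $\sS(t^j)=s_j$. Since $S_{r-1}$ is
invertible, exactly one monic polynomial $P$ of degree $r$ satisfies
$\sS(Pt^j)=0$ for $j<r$, and it is real. Put
\[
 Q(\lambda)=\sS\Bigl(\frac{P(t)-P(\lambda)}{t-\lambda}\Bigr),\qquad
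 s'_j=\sS(P^2t^j),\qquad \ell'=\ell-2r,\qquad n'=n-r.
\]
Thus $P$ and $Q$ are the polynomials of the first and second kind with
index $n_N$. The main theorem of \cite{DHS} (Theorem~1.3 there, and
Theorem~5.6 for both parities) reads as follows.

\begin{thm}\label{main}
Let $\det S_n=0$ and $\kappa=\nu_-(S_n)$. Then the following conditions are
equivalent:
\begin{enumerate}\def\labelenumi{\rm(\roman{enumi})}
\item $MP_\kappa(\bs,\ell)$ is solvable;
\item $\rank S_n=r$ and, if $\ell$ is odd, $s'_{\ell'}=0$;
\item $(\bs,\ell)$ has a real extension $\{s_j\}_{j=0}^{2n+2}$ with
$\nu_-(S_{n+1})=\nu_-(S_n)$;
\item $(\bs,\ell)$ is recursively generated;
\item $s'_0=\dots=s'_{\ell'}=0$.
\end{enumerate}
Under these conditions $-Q/P$ is the only solution. The same is true with
$IP_\kappa(\bs,\ell)$ in place of $MP_\kappa(\bs,\ell)$.
\end{thm}

The other values of $\kappa$ are covered by the next result
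\cite[Theorems~5.1, 5.8, 5.9]{DHS}.

\begin{thm}\label{gap}
If $\kappa\ge\nu_-+\nu_0$, then $MP_\kappa(\bs,\ell)$ and
$IP_\kappa(\bs,\ell)$ have infinitely many solutions. If $\kappa<\nu_-$ or
$\nu_-<\kappa<\nu_-+\nu_0$, then neither problem has a solution.
\end{thm}

In \cite{DHS} these theorems come at the end of the theory. Certain basic
problems are solved first, by means of the canonical factorization and the
generalized zeros of $\bN_\kappa$-functions. The general problem is then
reduced to them by the indefinite Schur algorithm of \cite{Der}, and the
inertia of the Hankel matrices is followed through every step. None of this
is needed here. Adjoining polynomials to the space on which
$\mathsf N_\varphi$ is a Gram kernel creates no new negative squares
(Lemma~\ref{adjoin}). In the enlarged space either $P$ is orthogonal to
everything, and then $\varphi=-Q/P$, or each dimension of $\ker S_n$ costs
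one negative square (Proposition~\ref{alt}). Both theorems follow quickly
from this alternative.

Several ingredients have predecessors. Realizing $\mathsf N_\varphi$ as a
Gram kernel, and the bound $\kappa\ge\nu_-$, go back to M.G.~Kre\u\i n and
H.~Langer \cite{KL77,KL79}. Lemma~\ref{adjoin} is an indefinite form of
V.P.~Potapov's fundamental matrix inequality; see \cite{Kov} for the
classical moment problem. Indefinite inequalities of this type, followed by
a Schur complement as in Proposition~\ref{red}, were used for first order
boundary data in \cite{BK,Sm} and for multiple interior nodes in
\cite{Bol}. A uniqueness theorem for a singular Pick matrix is also proved
in \cite{Sm}. A gap in the admissible values of $\kappa$ was found for
Nevanlinna--Pick interpolation by H.~Woracek \cite{Wor}, and the idea that
an isotropic subspace is responsible for it belongs to that line of work;
see also \cite{KW}. Lemma~\ref{hankel} is classical, cf.\ \cite{Ioh}, and
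the shift argument for (iii) is modelled on \cite{CF}. For nondegenerate
problems and for rigidity see also \cite{Dym,ADLRS}. The contribution of
this note is the proof, not the statements.

Section~2 introduces the Hermitian form. Theorems~\ref{main} and \ref{gap}
are proved in Section~3, without appeal to any result on generalized
Nevanlinna functions. Section~4 recovers the parametrizations of
\cite{DHS}. Only its last step quotes an outside theorem, the
Kre\u\i n--Langer count of generalized poles, in terms of which the
degenerate parametrization is stated. A fact from linear algebra is proved
in the Appendix.

\section{Preliminaries}

For a space $\cH$ with a Hermitian form, $\nu_-(\cH)$ denotes the supremum
of the dimensions of its negative definite subspaces. If $\cH$ is spanned
by vectors $x_\lambda$, this is the number of negative squares of the
kernel $[x_\lambda,x_\omega]$. For a continuous kernel that number does not
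change when a discrete set of points is omitted.

\subsection{Hankel matrices}
Let $\cP_k$ be the space of complex polynomials of degree at most $k$, with
$\cP_{-1}=\{0\}$, and let $f^\#(t)=\overline{f(\bar t)}$. The form
$[f,g]=\sS(fg^\#)$ has the Gram matrix $S_k$ on $\cP_k$. Accordingly,
$\ker S_k$ is identified with $\{f\in\cP_k:f\perp\cP_k\}$. Put
$S'=(s'_{i+j})_{i,j=0}^{n'}$.

\begin{lem}\label{hankel}
Let $\det S_n=0$. Then the Hankel rank equals $r$, the matrix $S_n$ is
congruent to $S_{r-1}\oplus S'$, and
\[
 P\in\ker S_n\subset P\cP_{n'},\qquad s'_0=\dots=s'_{n'}=0.
\]
\end{lem}

\begin{proof}
Let $F$ be a real monic polynomial of least degree $d$ in $\ker S_n$, so
that $d$ is the Hankel rank. For $i<d$ and $j\le n-d$ one has
$[Ft^j,t^i]=[F,t^{i+j}]=0$. Hence $\cP_n$ is the orthogonal direct sum of
$\cP_{d-1}$ and $F\cP_{n-d}$. In particular $\ker S_{d-1}\subset\ker S_n$,
so $S_{d-1}$ is invertible by the minimality of $d$. On the other hand
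$F\in\ker S_k$ for $d\le k\le n$. Therefore $d=r$ and $F=P$. The orthogonal
sum now gives the congruence and the inclusion, and $s'_j=[P,Pt^j]=0$ for
$j\le n'$.
\end{proof}

\subsection{The Hermitian form of a function}
Let $\varphi$ be meromorphic on $\dC_+$, let $\Omega\subset\dC_+$ be its
domain of holomorphy, and put $e_\lambda(t)=1/(t-\lambda)$. Extend $\sS$
linearly to the rational functions with simple poles in $\Omega$ and in its
mirror image by
\[
 \sS(e_\lambda)=\varphi(\lambda),\qquad
 \sS(e_{\bar\lambda})=\overline{\varphi(\lambda)}\qquad(\lambda\in\Omega).
\]
If $f$ and $g$ belong to one of the spaces
\[
 \cH_k=\cP_k\dotplus\spn\{e_\lambda:\lambda\in\Omega\},\qquad k\ge-1,
\]
then $fg^\#$ has only simple poles. So $[f,g]=\sS(fg^\#)$ is a Hermitian
form on $\cH_k$. For a polynomial $f$ define
\[
 R_f(\lambda)=\sS(fe_\lambda)
 =f(\lambda)\varphi(\lambda)+\sS\Bigl(\frac{f(t)-f(\lambda)}{t-\lambda}\Bigr).
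\]
For instance $R_P=P\varphi+Q$ and $R_{t^{\ell+1}}=\rho_\varphi$. For real
$f$ one has $R_f(\bar\lambda)=\overline{R_f(\lambda)}$.

Let $\varphi^\circ(\lambda)=-\sum_{j\ge0}s_j\lambda^{-j-1}$, a finite sum.
Then $\varphi$ is an interpolant precisely when
$\varphi-\varphi^\circ=o(\lambda^{-\ell-1})$. For polynomials $f,g$ and
$\lambda,\omega\in\Omega$,
\begin{align}
 R_f(\lambda)&=f(\lambda)\bigl(\varphi(\lambda)-\varphi^\circ(\lambda)\bigr)
   -\sum_{j\ge0}\sS(ft^j)\lambda^{-j-1},\label{R1}\\
 R_{fg}(\lambda)&=g(\lambda)R_f(\lambda)
   \quad\text{if $\sS(ft^j)=0$ for all $j<\deg g$},\label{R2}\\
 \sS(fe_\lambda e_{\bar\omega})
   &=\frac{R_f(\lambda)-R_f(\bar\omega)}{\lambda-\bar\omega}.\label{R3}
\end{align}
Indeed, \eqref{R1} is evident for monomials, \eqref{R2} holds because
$(g-g(\lambda))e_\lambda$ is a polynomial of degree less than $\deg g$, and
\eqref{R3} follows from
$e_\lambda-e_{\bar\omega}=(\lambda-\bar\omega)e_\lambda e_{\bar\omega}$. In
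particular $[e_\lambda,e_\omega]=\mathsf N_\varphi(\lambda,\omega)$, so
that $\nu_-(\cH_{-1})=\kappa(\varphi)$.

\begin{lem}\label{adjoin}
If $\varphi$ is an interpolant, then $\nu_-(\cH_k)=\kappa(\varphi)$ for
$-1\le k\le n$. In particular, $\kappa(\varphi)\ge\nu_-$.
\end{lem}

\begin{proof}
It suffices to show that $\nu_-(\cH_k)\le\nu_-(\cH_{k-1})$ for
$0\le k\le n$. Write $R_j=R_{t^j}$. By \eqref{R1},
$-\lambda R_j(\lambda)\to s_j$ for $j\le\ell$. For large $y>0$ the vector
$u_y=-iy\,t^ke_{iy}$ belongs to $\cH_{k-1}$, and as $y\to\infty$
\begin{align*}
 [u_y,t^j]&=-iy\,R_{k+j}(iy)\to s_{k+j}=[t^k,t^j]\qquad(j<k),\\
 [u_y,e_\omega]&=-iy\,\frac{R_k(iy)-R_k(\bar\omega)}{iy-\bar\omega}
   \to R_k(\bar\omega)=[t^k,e_\omega],\\
 [u_y,u_y]&=y\IM R_{2k}(iy)\to s_{2k}=[t^k,t^k].
\end{align*}
Hence, for finitely many $h_i\in\cH_{k-1}$ and $c_i\in\dC$, the Gram matrix
of the vectors $h_i+c_iu_y\in\cH_{k-1}$ converges to that of the vectors
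$h_i+c_it^k$. If the limit is negative definite, so is the former matrix
for large $y$.
\end{proof}

\begin{cor}\label{odd}
Let $\ell$ be odd. An interpolant $\varphi\in\bN_\kappa$ solves
$MP_\kappa(\bs,\ell)$ if and only if
$\int^\infty|\IM\rho_\varphi(iy)|\,y^{-1}dy<\infty$.
\end{cor}

\begin{proof}
By \eqref{R3}, $\mathsf N_{\rho_\varphi}$ is the Gram kernel of the vectors
$t^{n+1}e_\lambda\in\cH_n$. So $\kappa(\rho_\varphi)\le\kappa$ holds
automatically.
\end{proof}

The integral condition is unaffected by terms $O(1/\lambda)$ in
$\rho_\varphi$. In particular, a rational solution of $IP_\kappa(\bs,\ell)$
always solves $MP_\kappa(\bs,\ell)$.

\section{Solvability criteria}

\subsection{The minimal number of negative squares}

\begin{prop}\label{alt}
Let $\det S_n=0$ and let $\varphi$ be an interpolant. If $\varphi=-Q/P$,
then $\kappa(\varphi)=\nu_-$. Otherwise $\kappa(\varphi)\ge\nu_-+\nu_0$.
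\end{prop}

\begin{proof}
Since $P\perp\cP_n$, formula \eqref{R2} gives
\begin{equation}\label{pair}
 [e_\lambda,Pg]=[Pe_\lambda,g]=g^\#(\lambda)R_P(\lambda),\qquad g\in\cP_n.
\end{equation}
Let $\varphi\ne-Q/P$, that is, $R_P\not\equiv0$. Every nonzero element of
$\ker S_n$ has the form $Pg$, and by \eqref{pair} it is not orthogonal to
all $e_\lambda$. Lemma~\ref{inertia} with $\cK=\cP_n$ and $\cZ=\ker S_n$
yields $\kappa(\varphi)=\nu_-(\cH_n)\ge\nu_-+\nu_0$.

Let $R_P\equiv0$. Then $Pe_\lambda\perp\cH_n$ by \eqref{pair} and
\eqref{R3}. As $Pe_\lambda-P(\lambda)e_\lambda\in\cP_n$, each $e_\lambda$
with $P(\lambda)\ne0$ differs from an element of $\cP_n$ by a vector
orthogonal to $\cH_n$. Hence $\kappa(\varphi)\le\nu_-$, and equality holds
by Lemma~\ref{adjoin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Each of the conditions (i)--(v) will be compared with
\begin{equation}\label{rec}
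 \sS(Pt^j)=0\qquad(0\le j\le\ell-r).
\end{equation}

(iv) $\Leftrightarrow$ \eqref{rec}. The recursion says that \eqref{rec}
holds with the monic polynomial $t^r-\sum\alpha_it^i$ in place of $P$.
Since $\ell-r\ge r$, such a polynomial must be $P$.

(ii) $\Leftrightarrow$ (v) $\Leftrightarrow$ \eqref{rec}. By
Lemma~\ref{hankel}, $\rank S_n=r+\rank S'$, which gives the first
equivalence. The second follows from
$\cP_{\ell-r}=\cP_{r-1}+P\cP_{\ell'}$.

(i) $\Leftrightarrow$ \eqref{rec}. Since $\nu_0>0$, Proposition~\ref{alt}
shows that $-Q/P$ is the only possible solution of either problem, and that
it solves both as soon as it is an interpolant. For $\varphi=-Q/P$ formula
\eqref{R1} becomes
\[
 P(\lambda)\bigl(\varphi(\lambda)-\varphi^\circ(\lambda)\bigr)
 =\sum_{j\ge0}\sS(Pt^j)\lambda^{-j-1}.
\]
So $\varphi-\varphi^\circ=o(\lambda^{-\ell-1})$ if and only if \eqref{rec}
holds.

(i) $\Rightarrow$ (iii). Extend $(\bs,\ell)$ by means of the Laurent
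expansion of $-Q/P$ at $\infty$. Lemma~\ref{adjoin}, applied to the longer
sequence, gives $\nu_-\le\nu_-(S_{n+1})\le\kappa(-Q/P)=\nu_-$.

(iii) $\Rightarrow$ \eqref{rec}. Use the extension in (iii) to define
$\sS$. Every $f\in\ker S_n$ is orthogonal to $\cP_{n+1}$, for otherwise
Lemma~\ref{inertia} with $\cZ=\dC f$ would give $\nu_-(S_{n+1})>\nu_-$. If
in addition $\deg f<n$, then $tf\in\ker S_n$, because $[tf,g]=[f,tg]$.
Consequently $P,tP,\dots,t^{n-r}P$ lie in $\ker S_n$ and are orthogonal to
$\cP_{n+1}$. This means that $\sS(Pt^j)=0$ for $j\le2n+1-r$.
\end{proof}

\subsection{An arbitrary number of negative squares}

\begin{proof}[Proof of Theorem~\ref{gap}]
The second assertion is contained in Lemma~\ref{adjoin} and
Proposition~\ref{alt}. Let $\kappa\ge\nu_-+\nu_0$. The given sequence will
be extended to one to which Theorem~\ref{main} applies. New moments with
odd index are chosen arbitrarily.

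For $k=n+1,n+2,\dots$ choose $s_{2k}$ so large that $t^k$ and a maximal
positive definite subspace of $\cP_{k-1}$ together span a positive definite
subspace. Then $\nu_+(S_k)=\nu_+(S_{k-1})+1$, and therefore
\begin{equation}\label{const}
 \nu_-(S_k)+\nu_0(S_k)=\nu_-+\nu_0.
\end{equation}
Some $S_k$ with $k>n$ is invertible. Otherwise all these matrices have the
same normal indices, while $\rank S_k\ge\nu_+(S_k)>r$ for large $k$. The
implication (iii) $\Rightarrow$ (ii) of Theorem~\ref{main} then gives
$\nu_-(S_{k+1})>\nu_-(S_k)$ for all large $k$, contrary to \eqref{const}.

Stop at an invertible $S_k$; by \eqref{const} it has $\nu_-+\nu_0$ negative
eigenvalues. Whenever $S_j$ is invertible, its Schur complement in
$S_{j+1}$ can be given any real value by the choice of $s_{2j+2}$. Make it
negative $\kappa-\nu_--\nu_0$ times, and then zero once. The result is a
singular matrix $S_M$ with $\nu_-(S_M)=\kappa$, whose rank and largest
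normal index both equal $M$. Theorem~\ref{main} provides a rational
interpolant of $(\bs,2M)$ in $\bN_\kappa$, and it solves
$MP_\kappa(\bs,\ell)$. Since $2M-1>\ell$ and $s_{2M-1}$ was arbitrary,
there are infinitely many solutions.
\end{proof}

\section{Description of solutions}

\subsection{Reduction in one step}
For $r\ge1$ let $\wt P\in\cP_{r-1}$ be the real polynomial with
$\sS(\wt Pt^j)=\delta_{j,r-1}$ for $j<r$, and obtain $\wt Q$ from $\wt P$
as $Q$ was obtained from $P$. For $r=0$ put $\wt P=0$, $\wt Q=-1$. Define
\[
 \cT[\tau]=-\frac{\wt Q\tau+Q}{\wt P\tau+P}.
\]
If $S_n$ is invertible, then $\ell'=-2$ or $\ell'=-1$. For these lengths
the sum in \eqref{exp} is empty, and the interpolants $\tau$ of
$(\bs',\ell')$ are characterized by, respectively,
\[
 {\rm(E)}\quad\tau=o(\lambda),\qquad\qquad{\rm(O)}\quad\tau=o(1).
\]

\begin{prop}\label{red}
The formula $\varphi=\cT[\tau]$ defines a bijection between the
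interpolants $\tau$ of $(\bs',\ell')$ and the interpolants $\varphi$ of
$(\bs,\ell)$, and
\begin{equation}\label{index}
 \kappa(\varphi)=\nu_-(S_{r-1})+\kappa(\tau).
\end{equation}
If $\ell$ is odd, the remainders of $\varphi$ and $\tau$ differ by
$O(1/\lambda)$.
\end{prop}

\begin{proof}
For $r=0$ the map $\cT$ is the identity, so let $r\ge1$. For every
$\varphi$,
\begin{equation}\label{wr}
 \wt PR_P-PR_{\wt P}=\wt PQ-P\wt Q=1.
\end{equation}
The first equality is clear. To see the second, take
$\varphi=\varphi^\circ$. Then \eqref{R1} gives $R_P=O(\lambda^{-r-1})$ and
$R_{\wt P}=-\lambda^{-r}+O(\lambda^{-r-1})$, so the polynomial in the
middle tends to $1$. By \eqref{wr}, the relation $\varphi=\cT[\tau]$ gives
\begin{equation}\label{RR}
 R_P=\frac{\tau}{\wt P\tau+P},\qquad R_{\wt P}=\frac{-1}{\wt P\tau+P}.
\end{equation}

\emph{Expansions.} Put $\psi=P^2\varphi+PQ$, and form the remainders
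$\rho_\psi$ and $\rho_\tau$ with respect to $(\bs',\ell')$. By \eqref{R2},
$\psi=PR_P=R_{P^2}$, so \eqref{R1} shows that
\[
 \rho_\psi=\lambda^{-2r}P^2\bigl(\rho_\varphi+O(1/\lambda)\bigr)+O(1/\lambda).
\]
Thus $\varphi$ is an interpolant if and only if $\psi$ is, and then
$\rho_\psi-\rho_\varphi=O(1/\lambda)$. By \eqref{RR}, $\varphi=\cT[\tau]$
amounts to
\[
 \psi=\frac{\tau}{1+\tau\wt P/P},\qquad\text{or}\qquad
 \tau=\frac{\psi}{1-\psi\wt P/P},
\]
where $\wt P/P=O(1/\lambda)$. If one of $\psi$, $\tau$ is $o(\lambda)$, the
other is therefore well defined, and $\tau=\psi(1+o(1))$. This settles the
case $\ell'=-2$. If $\ell'\ge-1$ and one of them is an interpolant, then
both are $o(\lambda^{-n'-1})$, because $s'_j=0$ for $0\le j\le n'$. Since
$\ell'\le2n'+1$, it follows that
\[
 \rho_\tau-\rho_\psi=\lambda^{\ell'+1}\tau\psi\wt P/P=o(1/\lambda).
\]

\emph{Negative squares.} Let $\varphi=\cT[\tau]$ be an interpolant and put
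\[
 v_\lambda=R_P(\lambda)\,\wt Pe_\lambda-R_{\wt P}(\lambda)\,Pe_\lambda.
\]
Then $v_\lambda-e_\lambda\in\cP_{r-1}$ by \eqref{wr}, and
$v_\lambda\perp\cP_{r-1}$ by \eqref{R2}. So $\cH_{r-1}$ is the orthogonal
direct sum of $\cP_{r-1}$ and the span of the $v_\lambda$. By \eqref{R3}
and \eqref{RR}, outside a discrete set,
\begin{align*}
 [v_\lambda,v_\omega]=[v_\lambda,e_\omega]
 &=\frac{R_{\wt P}(\lambda)\overline{R_P(\omega)}
        -R_P(\lambda)\overline{R_{\wt P}(\omega)}}{\lambda-\bar\omega}\\
 &=R_{\wt P}(\lambda)\,\mathsf N_\tau(\lambda,\omega)\,
   \overline{R_{\wt P}(\omega)}.
\end{align*}
As $R_{\wt P}\not\equiv0$, Lemma~\ref{adjoin} gives \eqref{index}.
\end{proof}

\subsection{Nondegenerate problems}

\begin{thm}\label{nondeg}
Let $\det S_n\ne0$ and $\kappa\ge\nu_-$. The solutions of
$IP_\kappa(\bs,\ell)$ are parametrized by $\varphi=\cT[\tau]$, where
$\tau\in\bN_{\kappa-\nu_-}$ satisfies {\rm(E)} for even $\ell$ and {\rm(O)}
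for odd $\ell$. For odd $\ell$, the function $\varphi$ solves
$MP_\kappa(\bs,\ell)$ if and only if $\tau\in\bN_{\kappa-\nu_-,1}$.
\end{thm}

\begin{proof}
Here $S_{r-1}=S_n$, and $\rho_\tau=\tau$ for odd $\ell$. Apply
Proposition~\ref{red} and Corollary~\ref{odd}.
\end{proof}

\subsection{Degenerate problems}
Let $\det S_n=0$. There are two cases, and in each a function $\tau$ is
built from a parameter $\sigma$.

\smallskip\noindent
\textbf{Case (A):} $\rank S_n=r$. With $c=0$ for even $\ell$ and
$c=s'_{\ell'}$ for odd $\ell$, put
\[
 \tau=\frac{\sigma-c}{\lambda^{2\nu_0}}.
\]

\noindent
\textbf{Case (B):} $\rank S_n>r$. Let $a=s'_m$ be the first nonzero term of
$\bs'$. By Lemma~\ref{hankel}, $n'<m\le2n'$. The first $m-n'$ rows and
columns of $S'$ vanish. The remaining block $\wh S$ has $a$ on its
antidiagonal and zeros above it, so it is invertible. Hence $\nu_0=m-n'$,
and $\wh S$ is the Hankel matrix of the sequence
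$(\wh\bs,\ell'-2\nu_0)$ given by $\wh s_j=s'_{j+2\nu_0}$. Let $p$ be the
polynomial $P$ of that sequence and put
\[
 \tau=\frac{-a^2}{\lambda^{2\nu_0}(ap+\sigma)}.
\]

As in \cite{DHS}, the class of $\sigma$ is expressed through the following
multiplicities. For a generalized Nevanlinna function $\tau$ and
$\alpha\in\dR$, let $\kappa_\alpha(\tau)$ be the least integer $j\ge0$ such
that $(\lambda-\alpha)^{2j+1}\tau(\lambda)$ has a finite nonpositive
nontangential limit at $\alpha$. Let $\kappa_\infty(\tau)$ be the least
$j\ge0$ such that $\lambda^{-2j-1}\tau(\lambda)$ has a finite nonnegative
nontangential limit at $\infty$. For $\alpha\in\dC_+$ let
$\kappa_\alpha(\tau)\ge0$ be the order of $\alpha$ as a pole of $\tau$. By
the theorem of Kre\u\i n and Langer \cite{KL81,Lan}, these numbers exist
and
\begin{equation}\label{KL}
 \kappa(\tau)=\sum_{\alpha\in\dC_+\cup\dR\cup\{\infty\}}\kappa_\alpha(\tau).
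\end{equation}

\begin{thm}\label{deg}
Let $\det S_n=0$. The solutions of $IP_\kappa(\bs,\ell)$ are parametrized
by $\varphi=\cT[\tau]$, with $\tau$ as in {\rm(A)} or {\rm(B)}, where
$\sigma$ satisfies {\rm(E)} for even $\ell$ and {\rm(O)} for odd $\ell$,
and
\[
 \sigma\in\bN_{\kappa-\nu_--\nu},\qquad\nu=\min\{\nu_0,\kappa_0(\tau)\}.
\]
For odd $\ell$, the function $\varphi$ solves $MP_\kappa(\bs,\ell)$ if and
only if $\sigma\in\bN_{\kappa-\nu_--\nu,1}$.
\end{thm}

\begin{proof}
Put $\wh\tau=\lambda^{2\nu_0}\tau$. In case (A) one has $S'=0$ and
$\nu_0=n'+1$. The remainder of $\tau$ is $\sigma/\lambda$ for even $\ell$
and $\sigma$ for odd $\ell$, and $\kappa(\wh\tau)=\kappa(\sigma)$.

In case (B) one has $2\nu_0\le m$, so the remainder of $\tau$ with respect
to $\bs'$ equals that of $\wh\tau$ with respect to $\wh\bs$. For $\wh\bs$
the polynomials $P,Q,\wt P,\wt Q$ are $p,a,1/a,0$. Proposition~\ref{red}
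therefore describes its interpolants as $\wh\tau=-a^2/(ap+\sigma)$, with
$\sigma$ subject to (E) or (O), and gives
$\kappa(\wh\tau)=\nu_-(\wh S)+\kappa(\sigma)$.

In both cases $\sigma\mapsto\cT[\tau]$ is thus a bijection from the
functions with (E) or (O) onto the interpolants of $(\bs,\ell)$. For odd
$\ell$ one has $\rho_\varphi=\sigma+O(1/\lambda)$, so the assertion on the
moment problem will follow from Corollary~\ref{odd}. Moreover,
$\kappa(\wh\tau)=\nu_-(S')+\kappa(\sigma)$ in both cases, and
$\nu_-=\nu_-(S_{r-1})+\nu_-(S')$. In view of \eqref{index} it remains to
show that $\kappa(\tau)$ is finite exactly when $\kappa(\wh\tau)$ is, and
that then $\kappa(\tau)=\kappa(\wh\tau)+\nu$.

The kernel
\[
 \mathsf N_{\lambda^2\tau}(\lambda,\omega)
 -\lambda\bar\omega\,\mathsf N_\tau(\lambda,\omega)
 =\lambda\tau(\lambda)+\overline{\omega\tau(\omega)}
\]
has rank at most two. Using this $\nu_0$ times proves the first claim. Both
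$\tau$ and $\wh\tau$ are $o(\lambda)$, so
$\kappa_\infty(\tau)=\kappa_\infty(\wh\tau)=0$. By the definitions,
$\kappa_\alpha(\wh\tau)=\kappa_\alpha(\tau)$ for finite $\alpha\ne0$, and
$\kappa_0(\wh\tau)=\max\{\kappa_0(\tau)-\nu_0,0\}$. The second claim now
follows from \eqref{KL}.
\end{proof}

\begin{rem}
Theorems~\ref{nondeg} and \ref{deg} are the parametrizations of
\cite[Theorems~5.1, 5.8, 5.9]{DHS}. Indeed, the resolvent matrix used there
has determinant $1$, its second column is a real multiple of
$(-Q,P)^\top$, and its first column has degree less than $r$. Under this
degree restriction \eqref{wr} determines $\wt P$ and $\wt Q$. So the two
transformations differ by a positive factor in the parameter, and
$(\bs',\ell')$ is a positive multiple of the induced sequence
$\bs^{(N)}$ of \cite{DHS}. Condition (v) of Theorem~\ref{main} is
equivalent to the solvability of $MP_0(\bs',\ell')$, which is also listed
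in \cite[Theorem~5.6]{DHS}: by Proposition~\ref{alt}, applied to $\bs'$,
the only possible solution of that problem is $0$.

Three misprints in the preprint of \cite{DHS} have been corrected in
accordance with the proofs given there: $\nu$ is the minimum written above,
the index of the parameter in case (A) is $\kappa-\nu_--\nu$, and the
parameter is not shifted in the odd case (B).
\end{rem}

\appendix
\section{A lemma on Hermitian forms}

\begin{lem}\label{inertia}
Let $\cH$ be a space with a Hermitian form and let $\cZ\subset\cK$ be
finite-dimensional subspaces. Assume that $\cZ\perp\cK$ and that no nonzero
vector of $\cZ$ is orthogonal to $\cH$. Then
$\nu_-(\cH)\ge\nu_-(\cK)+\dim\cZ$.
\end{lem}

\begin{proof}
Let $z_1,\dots,z_d$ be a basis of $\cZ$. The functionals $[\,\cdot\,,z_j]$
are linearly independent on $\cH$, so there are $y_i\in\cH$ with
$[y_i,z_j]=\delta_{ij}$. Let $\cK_-\subset\cK$ be negative definite of
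dimension $\nu_-(\cK)$. Subtracting from $y_i$ its orthogonal projection
onto $\cK_-$ does not change $[y_i,z_j]$, so one may assume that
$y_i\perp\cK_-$. The vectors $y_i-cz_i$ are then orthogonal to $\cK_-$, and
their Gram matrix $([y_i,y_j])-2cI$ is negative definite for large $c>0$.
\end{proof}

\end{document}
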